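\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\sg}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Convergence to balanced growth]{Convergence to balanced growth in a Boltzmann mean field game for knowledge growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that equilibria of the Lucas--Moll model of knowledge growth converge to balanced growth. If the initial distribution has a Pareto tail and finite mean, every equilibrium approaches the same self-similar profile, learning strategy and growth rate. This holds for every discount rate when the square of the learning function is concave, in particular for $\al(s)=\al_1s^\eta$ with $\eta\le1/2$. For the model with knowledge diffusion we classify all balanced growth paths. Their growth rates fill an interval, each rate belongs to exactly one path, and the slowest path is the only critical one.
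\end{abstract}

\maketitle

\section{Introduction}

Growth theory describes the long run of an economy by balanced growth paths (BGP), along which output grows exponentially and the distribution of productivity keeps its shape. Such a path explains sustained growth only if an economy that starts elsewhere is driven towards it. This paper is about that question for the model of Lucas and Moll \cite{LM}, where growth comes from the time that people choose to spend on learning from each other.

An agent with knowledge $z>0$ who devotes a fraction $s$ of the time to learning produces $(1-s)z$ and meets a random other agent at rate $\al(s)$. After the meeting the agent keeps the larger of the two knowledge levels. Earnings are discounted at a rate $r>0$. In equilibrium the density $\rho$ of agents and the value function $V$ solve a Boltzmann equation coupled to a Hamilton--Jacobi--Bellman (HJB) equation:
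\begin{subequations}\label{game}
\begin{align}
&\p_t\rho=\rho\int_0^z\al(s)\rho\,dy-\al(s)\rho\int_z^\infty\rho\,dy,\\
&rV-\p_tV=H(z,B):=\max_{s\in[0,1]}\{(1-s)z+\al(s)B\},\\
&B(t,z)=\int_z^\infty[V(t,y)-V(t,z)]\rho(t,y)\,dy.
\end{align}
\end{subequations}
Here $s=s(t,z)$ is the maximiser and $\rho(0,\cdot)$ is given. Either the horizon is infinite or $V(T,\cdot)=0$. We write $\al_1=\al(1)$.

Lucas and Moll computed BGP of \eqref{game} numerically, and Achdou et al.\ \cite{ABLLM} drew attention to the long time behavior as an open problem. For constant $\al$ the system decouples and the distribution can be computed explicitly \cite{ABL,ABLLM}. For the coupled system Burger, Lorz and Wolfram proved local well-posedness \cite{BLW1}, and the existence of BGP with a Pareto tail $z^{-1/\theta}$ when $r>\theta\al_1$ \cite{BLW2}; see \cite{BKW} for variants of the model. Later work mostly adds Brownian fluctuations of knowledge. In that setting BGP were constructed by Papanicolaou, Ryzhik and Velcheva \cite{PRV} and by Porretta and Rossi \cite{PR}. Berestycki, Novikov, Roquejoffre and Ryzhik \cite{BNRR} described the long time behavior in a regime without BGP. They list the remaining regime as open and announce some results on it in a forthcoming paper, which we have not seen. We know of no published proof of convergence to a BGP for the coupled game.

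Our main result, Theorem \ref{main}, gives such a proof for \eqref{game}. Every equilibrium whose initial tail has index $\theta\in(0,1)$ converges, after rescaling by its median, to one profile determined by $\al$, $r$ and $\theta$. The learning strategy and the growth rate of output converge too. No closeness to the BGP is assumed. The theorem requires a bound on the elasticity of learning, which holds for all $r$ and $\theta$ if $\al(s)=\al_1s^\eta$ with $\eta\le1/2$. This covers the exponent $0.3$ of \cite{LM} and the exponents $0.3$ and $1/2$ used in \cite{BLW2,PRV,BNRR}.

Our second result, Theorem \ref{class}, classifies the BGP with diffusion and needs no elasticity bound. It proves the uniqueness of the critical BGP and fills the gap in the known growth rates, both left open in \cite{PR}. It also confirms, for BGP, the expectation of \cite{PRV,BNRR} that the rates form an interval.

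As is common for reaction--diffusion fronts \cite{BH}, we reduce convergence to a Liouville theorem for solutions defined for all times. The difficulty is that no comparison principle is available for the game, and that better prospects tomorrow reduce learning today. Two observations replace it. First, along an equilibrium the linearized HJB equation can be integrated explicitly. Second, after a suitable change of clock the deviation from self-similarity is bounded by a strict fraction of itself. The formulation in terms of $\p_zV$ is taken from \cite{PR,BNRR}. Our uniqueness proofs adapt the sliding method \cite{BN}, with the rank of an agent as the variable that slides.

Section \ref{s2} contains the assumptions and a priori bounds. Convergence is proved in Section \ref{s3}, and knowledge diffusion is treated in Section \ref{s4}.

\section{Balanced Growth Paths}\label{s2}

We use the variable $x=\log z$. Let $f$ be the density of agents in $x$ and let $F(t,x)=\int_x^\infty f\,dy$ be the fraction of agents \emph{above} $x$. Let $S(I)$ be the maximiser of $1-s+\al(s)I$ on $[0,1]$ and put $A(I)=\al(S(I))$. Differentiating the HJB equation shows that $w=\p_zV$ solves $\p_tw=(r+aF)w-(1-s)$, where $a=\al(s)$. Hence solutions of \eqref{game} with bounded $\p_zV$ satisfy
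\begin{subequations}\label{sys}
\begin{align}
&\p_tf=f(M-aF),\qquad M(t,x)=\int_{-\infty}^xaf\,dy,\label{sysf}\\
&w(t,x)=\int_t^T(1-s(t',x))\exp\Big(-\int_t^{t'}(r+aF)(\tau,x)\,d\tau\Big)dt',\label{sysw}\\
&B=\int_x^\infty e^ywF\,dy,\qquad I=e^{-x}B,\qquad s=S(I),\qquad a=A(I).\label{sysB}
\end{align}
\end{subequations}
An \emph{equilibrium} with horizon $T\in(0,\infty]$ is a solution of \eqref{sys} in which $f\in C([0,T);L^1)$ is a probability density with $f(0)=f_0$. The value function is recovered as
\begin{equation}\label{value}
V=\int_t^Te^{-r(t'-t)}H(e^x,B(t',x))\,dt'
\end{equation}
whenever this is finite. The mean meeting rate and the output are
\[
\Gamma(t)=\int_\R af\,dx,\qquad Y(t)=\int_\R(1-s)e^xf\,dx,
\]
and we put $\Omega=\Gamma-M$. A BGP with growth rate $\ga$ is a solution with $T=\infty$ and finite $V$ for which $f$ and $w$ depend on $x-\ga t$ only.

\subsection{Preliminaries}
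Our assumptions are the following.
\begin{itemize}
\item[(A1)] $\al\in C([0,1])\cap C^2((0,1])$, $\al(0)=0$, $\al'(0+)=\infty$, and $\al'>0>\al''$ on $(0,1]$.
\item[(A2)] The tail $F_0$ of $f_0$ is positive and $F_0(x+y)/F_0(x)\to e^{-\lambda y}$ as $x\to\infty$ for every $y$, where $\lambda=1/\theta>1$.
\item[(A3)] $\displaystyle\bar\beta:=\sup_{(0,1]}\frac{(\al')^2}{\al|\al''|}<1+\frac{r^2}{\al_1(r+\al_1)}$.
\end{itemize}
Assumption (A2) includes every Pareto tail with finite mean. Since $\bar\beta\le1$ exactly when $\al^2$ is concave, (A3) then holds for all $r>0$. For $\al=\al_1s^\eta$ we have $\bar\beta=\eta/(1-\eta)$.

By (A1), $S(I)=1$ for $I\ge I_c:=1/\al'(1)$, and $\al'(S(I))=1/I$ for $0<I<I_c$. Thus $S$ and $A$ are continuous, nondecreasing and locally Lipschitz on $(0,\infty)$, with $S'=IA'$ and $A(0)=0$. The elasticity $\beta(I)=IA'(I)/A(I)$ equals $(\al')^2/(\al|\al''|)$ at $S(I)$ for $I<I_c$, and vanishes for $I>I_c$. The function $H$ is convex, with $H_z=1-S(B/z)$ and $H_B=A(B/z)$.

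In Sections \ref{s2} and \ref{s3}, $C$ and $\delta$ denote positive constants that depend only on $\al,r,f_0$. Fix $\lambda'\in(1,\lambda)$. The limit in (A2) is locally uniform in $y$, and Potter's bounds \cite[Theorems 1.2.1 and 1.5.6]{BGT} give
\begin{equation}\label{potter}
F_0(x+1)\ge\delta F_0(x),\quad F_0(x+y)\le Ce^{-\lambda'y}F_0(x)\qquad\text{if }F_0(x)\le\tfrac12,\ y\ge0.
\end{equation}

\subsection{Properties of Solutions}
We assume (A1) and (A2). Integrating \eqref{sysf} gives $\p_tF=FM$. Since $B\ge0$ is nonincreasing in $x$, so are $I$, $s$ and $a$.

\begin{lem}\label{exist}
An equilibrium exists for every $T\in(0,\infty]$.
\end{lem}
\begin{proof}
Given a continuous $B\ge0$, put $a=A(e^{-x}B)$ and $s=S(e^{-x}B)$. Then \eqref{sysf} is a locally Lipschitz differential equation in $L^1$ that preserves sign and mass. It has a unique global solution, and $F\le e^{\al_1t}F_0$. Define $w$ by \eqref{sysw} and let $\hat B=\int_x^\infty e^ywF\,dy$. Since $0\le w\le1/r$, $|\p_tw|\le C$ and $e^xF_0\in L^1$, we have $\hat B+|\p_t\hat B|\le Ce^{\al_1t}$ and $|\p_x\hat B|\le e^x/r$. By Gronwall's lemma and dominated convergence, $B\mapsto\hat B$ is continuous for locally uniform convergence. The Schauder--Tychonoff theorem gives a fixed point.
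\end{proof}

\begin{lem}\label{bounds}
Let $h=f/F$ and $h_0=f_0/F_0$. Every equilibrium satisfies
\begin{equation}\label{haz}
h=h_0e^{-\ell},\qquad \ell(t,x):=\int_0^taF\,dt'\le-\log(1-F).
\end{equation}
If $F(t,x)\le1/2$, then $F(t,x+y)\le Ce^{-\lambda'y}F(t,x)$ for $y\ge0$. For $t\le T-1$,
\begin{equation}\label{apriori}
I\ge\delta F,\qquad\delta\le\Gamma\le\al_1-\delta,\qquad
\delta\le\p_t\log\frac F{1-F}\le\al_1\quad\text{where }F<1.
\end{equation}
\end{lem}
\begin{proof}
We have $\p_th=-aFh$. Because $a$ is nonincreasing in $x$,
\begin{equation}\label{Mb}
\max\{a,\Gamma\}(1-F)\le M\le\al_1(1-F).
\end{equation}
Hence $-\p_t\log(1-F)\ge aF$, which proves \eqref{haz}. It follows that $(1-F)h_0\le h\le h_0$. So $F/F_0$ is nondecreasing in $x$ and $F/((1-F)F_0)$ is nonincreasing. If $F(t,x)\le1/2$, then $F_0(x)\le1/2$ and
\[
\frac{F_0(x+y)}{F_0(x)}\le\frac{F(t,x+y)}{F(t,x)}\le2\,\frac{F_0(x+y)}{F_0(x)}\qquad(y\ge0).
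\]
With \eqref{potter} this gives the tail bound, and also $I\le CF$ where $F\le1/2$.

Since $F$ grows at rate at most $\al_1$, there is $u_1>0$ such that $F(t,x)\le u_1$ implies $s\le1/2$ on $[t,t+1]\times[x,\infty)$. Then $w(t,\cdot)\ge\delta$ on $[x,\infty)$, and therefore $I(t,x)\ge\delta F(t,x)$. By monotonicity of $I$ this extends to all $x$ with a smaller $\delta$. Substituting $u=F$ in $\Gamma=\int A(I)f\,dx$, the two bounds on $I$ give the bounds on $\Gamma$. The last claim follows from \eqref{Mb}.
\end{proof}

We call a solution of \eqref{sys} on $\R\times\R$ with $T=\infty$ \emph{eternal} if $0<F<1$, $F(t,-\infty)=1$, $F(-\infty,x)=0$, the bounds \eqref{apriori} hold, and
\begin{equation}\label{eternal}
h=\lambda\exp\Big(-\int_{-\infty}^taF\,dt'\Big)\ge\lambda(1-F).
\end{equation}

\begin{lem}\label{compact}
Take equilibria with horizons $T_n$, and times $t_n\to\infty$ with $T_n-t_n\to\infty$. Let $x_n$ be a median at time $t_n$, and translate the $n$-th equilibrium so that $(t_n,x_n)$ becomes the origin. Along a subsequence, $F_n$ and $I_n$ converge locally uniformly, and $\Gamma_n$ pointwise, to the corresponding quantities of an eternal solution.
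\end{lem}
\begin{proof}
By \eqref{apriori}, $F_0(x_n)\le e^{-\delta t_n}$, so $x_n\to\infty$. Hence the measures $h_0(x_n+x)\,dx$ converge weakly to $\lambda\,dx$. Since $h\le h_0$ and $0\le\p_t\log F\le\al_1$, a subsequence of $\log F_n$ converges locally uniformly. Lemma \ref{bounds} gives $F_n(t,y)\le Ce^{\al_1|t|-\lambda'y}$ for $y\ge0$. So the $I_n$ are locally bounded and locally equi-Lipschitz, and we may assume that they converge. Then $a_n$, $s_n$ and $w_n$ converge, and \eqref{sysw}, \eqref{sysB} pass to the limit.

For $t\le0$, $x\ge-R$ and large $n$ we have $F_n(t,x)\le2e^{\lambda R}F_n(t,0)\le2e^{\lambda R+\delta t}$. Thus $F(-\infty,x)=0$, and $F<1$ by the last bound in \eqref{apriori}. By \eqref{haz} the contribution of times before $t$ to $\ell_n$ is at most $-\log(1-F_n(t,x))$, which is small for very negative $t$. Hence $\ell_n\to\int_{-\infty}^taF\,dt'$ locally uniformly. We can now pass to the limit in
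\[
\log\frac{F_n(t,x)}{F_n(t,y)}=\int_x^ye^{-\ell_n(t,y')}h_0(x_n+y')\,dy'
\]
to obtain \eqref{eternal}. In particular $\p_x\log(F/(1-F))\le-\lambda$, so $F(t,-\infty)=1$. The probability measures $f_n(t)\,dx$ therefore converge weakly, and $M_n$, $\Gamma_n$ converge to $M$, $\Gamma$. This gives $\p_tF=FM$, and \eqref{sysf} follows with \eqref{eternal}.
\end{proof}

\section{Convergence to BGP solutions}\label{s3}

\subsection{The linearized HJB equation}
Fix an eternal solution and set
\[
p=e^xw,\quad P=pF,\quad m=B+P,\quad\xi=1/h,\quad G=M+aF,\quad\bar B=\int_x^\infty e^yF\,dy.
\]
The function $I$ is $C^1$, with $\p_xI=-e^{-x}m<0$, and decreases from $\infty$ to $0$. Writing $\beta$ for $\beta(I(t,x))$, we have almost everywhere
\begin{equation}\label{chain}
a_x=-\beta a\frac mB,\qquad a_t=\beta a\frac{B_t}B,\qquad e^xs_x=Ba_x,\qquad e^xs_t=Ba_t.
\end{equation}
Since $G_x=a_xF$, the function $G$ decreases from $\al_1$ to $\Gamma$, and $\int|a_x|F\,dx=\al_1-\Gamma$. Define
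\[
\cD=r+G-\p_t,\qquad(\cG\varphi)(t,x)=\int_t^\infty\exp\Big(-\int_t^{t'}(r+G)(\tau,x)\,d\tau\Big)\varphi(t',x)\,dt'.
\]
Because $\p_t\bar B\le G\bar B$, the operator $\cG$ is well defined and positive on functions of size $O(\bar B)$. Moreover $\cG\cD\varphi=\varphi$ if $|\varphi|+|\varphi_t|\le C\bar B$. All functions to which we apply $\cG$ have this size; note that $e^xF\le(\lambda-1)\bar B$. We have $\cD P=(1-s)e^xF$, and Fubini's theorem gives
\begin{equation}\label{comm}
\cD U=\int_x^\infty(\cD u-a_yFU)\,dy\qquad\text{if }U=\int_x^\infty u\,dy.
\end{equation}

For bounded $\psi$ put $\Psi=\int_x^\infty P\psi\,dy$ and
\[
\cN\psi=\int_x^\infty(aFP\psi-a_yF\Psi)\,dy=aF\Psi-\int_x^\infty af\Psi\,dy,\qquad\cR\psi=\Psi-\cG\cN\psi.
\]
If $\psi\ge0$, then $0\le\cN\psi\le\al_1\Psi$. One should think of $\cR\psi$ as the first order change of $B$ when $F$ changes by $F\psi$, but we use only its definition. Finally let
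\[
n_1=\cN1\ge0,\qquad n_2=-\int_x^\infty p_tF\,dy,\qquad\kappa=\frac{\al_1(r+\al_1)}{r^2+\al_1(r+\al_1)}<1.
\]
Assumption (A3) says precisely that $\bar\beta\kappa<1$.

\begin{lem}\label{resp}
\begin{itemize}
\item[(a)] If $\chi=\chi(x)$ is bounded, then $\cR(h\chi)=\cG\int_x^\infty(1-s)e^yf\chi\,dy$. Moreover $\cR h=m$.
\item[(b)] We have $n_2=\cG\cN M\ge0$, $B_t=\cR M$, $|B_t|\le CB$ and $\cG(n_1+n_2)\le\kappa B$.
\end{itemize}
\end{lem}
\begin{proof}
(a) For $\psi=h\chi$ we have $\psi_t=-aF\psi$, so $\cD(P\psi)=(1-s)e^xf\chi+aFP\psi$. By \eqref{comm}, $\cD\Psi=\int_x^\infty(1-s)e^yf\chi\,dy+\cN\psi$, and we apply $\cG$. Next, \eqref{comm} gives
\begin{equation}\label{DB}
\cD B=\int_x^\infty\big((1-s)e^y-a_yB\big)F\,dy.
\end{equation}
By \eqref{chain} the bracket equals $\p_y((1-s)e^y)$. Adding $\cD P$ and integrating by parts yields $\cD m=\int_x^\infty(1-s)e^yf\,dy$. Hence $m=\cR h$.

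(b) Let $\Psi_0=\int_x^\infty PM\,dy$, so that $B_t=\Psi_0-n_2$. Differentiate $p_t=(r+aF)p-(1-s)e^x$ in $t$. By \eqref{chain},
\[
p_{tt}=(r+aF)p_t+ma_t+aPM=(r+aF)p_t-a_xB_t+aPM.
\]
Thus $\cD(-p_tF)=aFPM-a_xFB_t$. Now \eqref{comm} gives
\[
\cD n_2=\int_x^\infty\big(aFPM-a_yF(B_t+n_2)\big)dy=\cN M,
\]
which proves the first two claims. Inserting $(1-s)e^y=(r+aF)p-p_t$ into \eqref{DB} gives $\cD B=rB+n_1+n_2$, that is,
\[
B=r\cG B+\cG(n_1+n_2).
\]
In particular $r\cG B\le B$. Since $\Psi_0\le\al_1B$, we get $n_1\le\al_1B$ and $n_2\le\al_1^2\cG B\le\al_1^2B/r$. So $|B_t|\le CB$ and
\[
\cG(n_1+n_2)\le\frac{\al_1(r+\al_1)}{r^2}\,r\cG B=\frac{\al_1(r+\al_1)}{r^2}\big(B-\cG(n_1+n_2)\big).\qedhere
\]
\end{proof}

The next lemma says that learning becomes more attractive if the distribution is more spread out today, and also if future prospects get worse.

\begin{lem}\label{pos}
Let $\chi(t,x)$ be nondecreasing in $x$ and nonincreasing in $t$, with $h\chi$ bounded. Then $\cR(h\chi)\ge m\chi$.
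\end{lem}
\begin{proof}
The value of $\cR\psi$ at $(t_0,x_0)$ depends only on $\psi$ in $[t_0,\infty)\times[x_0,\infty)$. There we write
\[
\chi(t,y)=\chi(t_0,x_0)+\chi^0(y)-\chi^1(t,y),\qquad\chi^0(y)=\chi(t_0,y)-\chi(t_0,x_0).
\]
Then $\chi^0$ is bounded, $\chi^0,\chi^1\ge0$, and $\chi^1(t_0,\cdot)=0$. By Lemma \ref{resp}(a), the constant contributes $m\chi(t_0,x_0)$ and $\cR(h\chi^0)\ge0$. At time $t_0$ we have $\cR(h\chi^1)=-\cG\cN(h\chi^1)\le0$.
\end{proof}

\subsection{Eternal solutions of the Boltzmann equation}

\begin{lem}\label{Jb}
We have $m\xi/B\le C$ on $\{I<I_c\}$. Consequently $J:=1+\beta m\xi/B$ is bounded and $\int\beta af\,dx\ge\delta$ for all $t$.
\end{lem}
\begin{proof}
We have $m/B=1+wF/I\le C$ and $\xi\le\theta/(1-F)$. So we need $1-F\ge\delta$ where $I<I_c$. Let $X$ be the median at time $t$. For $x\le X$ we have $I(t,x)\ge e^{X-x}I(t,X)\ge\delta e^{X-x}/2$. Thus $I(t,x)<I_c$ implies $x\ge X-C$. Since $h\le\lambda$, \eqref{apriori} gives $F(t-\tau,x)\le e^{\lambda C-\delta\tau}\le1/2$ for a fixed large $\tau$. Then $F/(1-F)\le e^{\al_1\tau}$ at $(t,x)$, as required.

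By \eqref{chain}, $af(J-1)=|a_x|F$. Hence $\al_1-\Gamma=\int af(J-1)\,dx\le C\int\beta af\,dx$, and \eqref{apriori} gives the last claim.
\end{proof}

\begin{thm}\label{liouville}
Let (A1)--(A3) hold. Then every eternal solution is a traveling wave: $\Gamma$ is constant, and $F$, $w$, $I$ depend only on $x-\ga t$, where $\ga=\theta\Gamma$.
\end{thm}
\begin{proof}
A traveling wave is annihilated by $\theta\p_x+\Gamma^{-1}\p_t$. We replace $1/\Gamma$ by an average over the past and set
\[
\zeta(t)=2\int_{-\infty}^t\exp\Big(-2\int_{t'}^t\Gamma\,d\tau\Big)dt',\qquad q=1-\Gamma\zeta.
\]
Both functions are bounded, and $\zeta'=2q$. The deviations of $F$ and $B$ from self-similarity are measured by
\[
\chi=\theta-\xi(1-\zeta\Omega),\qquad\Phi=m(\theta-\chi)-\zeta B_t-qB.
\]
Note that $h\chi=\theta h-\zeta M-q$ is bounded. Also $\chi\to0$ as $t\to-\infty$ for fixed $x$, because $\xi\to\theta$ and $\Omega\le\al_1F\to0$.

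\subsubsection*{The forward equation}
By \eqref{chain} and Lemma \ref{resp}(b), $a_t$ is bounded. So $\Omega=\int_x^\infty af\,dy$ can be differentiated in $t$ under the integral. Since $\xi_t=aF\xi$,
\begin{equation}\label{chit}
\chi_t=-\xi\Lambda,\qquad\Lambda:=aF(1-\zeta\Omega)-\p_t(\zeta\Omega).
\end{equation}
Using $\Omega_x=-af$, \eqref{sysf} and $\zeta(\Omega+M)=1-q$, we compute
\begin{align*}
-\Lambda_x&=(af-a_xF)(1-\zeta\Omega)-\zeta a^2Ff-\p_t(\zeta af)\\
&=-a_xF(1-\zeta\Omega)-\zeta a_tf-qaf.
\end{align*}
With \eqref{chain} this gives the first of the two identities
\begin{equation}\label{Lam}
\Lambda=\int_x^\infty af\vartheta\,dy,\qquad aF=\int_x^\infty afJ\,dy,\qquad\text{where }\vartheta:=(\beta-1)q+\beta\frac\Phi B.
\end{equation}
The second follows from $(aF)_x=-afJ$. By Lemmas \ref{resp}(b) and \ref{Jb}, $\vartheta$ is bounded. Put
\[
K=\operatorname{ess\,sup}|\vartheta|/J,\qquad Q=\sup|q|,\qquad L=\max\{K,Q\}.
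\]
By \eqref{Lam}, the functions $KaF\pm\Lambda$ are nonnegative and nonincreasing in $x$. By \eqref{eternal}, so is $\xi$. Therefore
\[
\pm\chi-K\xi=-K\theta-\int_{-\infty}^t\xi\,(KaF\pm\Lambda)\,dt'
\]
is nondecreasing in $x$ and nonincreasing in $t$. We apply Lemma \ref{pos} with both signs and use $\cR1=B-\cG n_1$:
\begin{equation}\label{key}
|\cR(h\chi)-m\chi|\le K(m\xi-B+\cG n_1).
\end{equation}
The bracket on the right is nonnegative, by Lemma \ref{pos} applied to $-\xi$.

\subsubsection*{The backward equation}
Since $\cD(\zeta n_2)=\zeta\cN M-2qn_2$, Lemma \ref{resp} gives
\[
\cR(\theta h)=\theta m,\qquad\cR(\zeta M)=\zeta B_t-2\cG(qn_2),\qquad\cR q=qB-\cG(qn_1).
\]
Hence $\Phi=\cR(h\chi)-m\chi-\cG\big(q(n_1+2n_2)\big)$. By \eqref{key} and Lemma \ref{resp}(b),
\begin{equation}\label{Phi}
|\Phi|\le L\big(m\xi-B+2\cG(n_1+n_2)\big)\le L(m\xi-B+2\kappa B).
\end{equation}
Let $\e=\min\{1,1/\bar\beta\}-\kappa$, which is positive by (A3). We have $1+\beta-|1-\beta|=2\min\{\beta,1\}$ and $\min\{\beta,1\}-\beta\kappa\ge\e\beta$. Therefore
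\begin{equation}\label{gain}
|\vartheta|\le|1-\beta|Q+L(J-1-\beta+2\beta\kappa)\le LJ-|1-\beta|(L-Q)-2\e\beta L.
\end{equation}

\subsubsection*{Contraction}
Suppose that $K>Q$. Since $|1-\beta|+\beta\ge1$, \eqref{gain} gives $|\vartheta|\le KJ-\min\{K-Q,2\e K\}$. As $J$ is bounded, this contradicts the definition of $K$. So $L=Q$.

Now let $x\to-\infty$ in \eqref{chit} and \eqref{Lam}. Since $\zeta\Gamma=1-q$, we obtain
\[
q'+\al_1q=\int_\R af\vartheta\,dx,\qquad\al_1=\int_\R afJ\,dx.
\]
By \eqref{gain} and Lemma \ref{Jb}, $|q'+\al_1q|\le(\al_1-2\e\delta)Q$ on $\R$. Because $q$ is bounded, this implies $\al_1Q\le(\al_1-2\e\delta)Q$. Hence $L=Q=0$.

Thus $\zeta=1/\Gamma$ is constant, $\chi=0$ by \eqref{chit}, and $\Phi=0$ by \eqref{Phi}. These identities say that $M=\ga h$ and $B_t=\ga m$. Equivalently, $F_t+\ga F_x=0$ and $I_t+\ga I_x=0$. The claim for $w$ follows from \eqref{sysw}.
\end{proof}

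\subsection{Uniqueness of the traveling wave}
The next two lemmas are used again in Section \ref{s4}. A \emph{profile} consists of a number $\sg>0$, a $C^1$ function $F(x)$ going from $1$ to $0$ with $f=-F'>0$, and a continuous $p\ge0$ with $B=\int_x^\infty pF\,dy\in(0,\infty)$. We put $I=e^{-\sg x}B$ and $h=f/F$. We write $I[u]$ and $h[u]$ for the values at the point where $F=u$, and set $\Omega[u]=\int_0^uA(I[u'])\,du'$. These functions of the rank $u$ do not change under the translation $(F,p)\mapsto(F(\cdot+x_0),e^{-\sg x_0}p(\cdot+x_0))$. We require that $b=\lim_{u\to0}I[u]/u$ exists in $(0,\infty)$.

\begin{lem}\label{cross}
Let two profiles satisfy $\sg_1\le\sg_2$, $b_1\le b_2$, and $h_1[u]\ge h_2[ku]$ on $(0,1/k)$ for some $k>1$. Suppose that $I_1[u]>I_2[ku]$ for some $u$. Then they can be translated so that
\begin{itemize}
\item[(a)] $F_2\ge kF_1$ on $[0,\infty)$ and $F_2\le kF_1$ on $(-\infty,0]$;
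\item[(b)] $p_1(0)>kp_2(0)$, and $B_1>B_2$ on the maximal interval $(l,0]$ on which $p_1>kp_2$.
\end{itemize}
\end{lem}
\begin{proof}
The ratio $I_1[u]/I_2[ku]$ has a limit below $1$ at $u=0$. So there is $u_0$ at which it exceeds $1$ and has positive derivative. Translate so that $F_1(0)=u_0$ and $F_2(0)=ku_0$. Since $dx=-du/(uh[u])$, the inequality between $h_1$ and $h_2$ gives (a).

At $x=0$ we have $B_1>B_2$. Moreover $d\log I/d\log u=(\sg+pF/B)/h$, so the choice of $u_0$ gives $p_1F_1/B_1>p_2F_2/B_2$ there. Hence $p_1(0)>kp_2(0)$. On $(l,0]$ we have $(B_1-B_2)'=p_2F_2-p_1F_1<0$ by (a), which proves (b).
\end{proof}

\begin{lem}\label{slide}
Let two profiles satisfy $b_1\le b_2$. Suppose that, for every $k>1$, the inequality $\Omega_1[u]\le\Omega_2[ku]$ on $(0,1/k)$ implies $I_1[u]\le I_2[ku]$ on $(0,1/k)$. Then $I_1[u]\le I_2[u]$ on $(0,1)$.
\end{lem}
\begin{proof}
Let $\mathcal K$ be the set of $k>1$ for which the first inequality holds. By integration, the second inequality implies
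\begin{equation}\label{strict}
\Omega_1[u]\le\Omega_2[ku]/k\qquad\text{on }(0,1/k].
\end{equation}
The quotient $I_1[u]/u$ is bounded on $(0,1/2]$, and $I_2[u]/u$ is bounded below on $(0,1)$. So all large $k$ belong to $\mathcal K$.

Suppose that $k_0=\inf\mathcal K>1$. Then $k_0\in\mathcal K$ by continuity. Since $b_1\le b_2$, there is $u_1>0$ such that $I_1[u]\le I_2[ku]$, and hence $\Omega_1[u]\le\Omega_2[ku]$, for $u\le u_1$ and all $k$ near $k_0$. By \eqref{strict}, $\Omega_1[u]<\Omega_2[k_0u]$ on $[u_1,1/k_0]$. By continuity the same holds on $[u_1,1/k]$ with $k_0$ replaced by any nearby $k$. This contradicts the definition of $k_0$. Hence $k_0=1$, and we let $k\to1$ in $\mathcal K$.
\end{proof}

\begin{lem}\label{unique}
Up to translation, at most one eternal solution is a traveling wave with speed $\ga=\theta\Gamma$.
\end{lem}
\begin{proof}
For such a wave,
\[
h=M/\ga=\lambda(1-\Omega/\Gamma),\qquad\ga w'=1-s-(r+aF)w.
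\]
By \eqref{sysw}, $w$ is nondecreasing with $w(+\infty)=1/r$. So the wave is a profile with $\sg=1$ and $b=1/(r(\lambda-1))$.

Take two waves with $\Gamma_1\ge\Gamma_2$. If $\Omega_1[u]\le\Omega_2[ku]$, then $h_1[u]\ge h_2[ku]$. Suppose that $I_1[u]>I_2[ku]$ somewhere, and apply Lemma \ref{cross}. On $(l,0]$ the function $W=w_1-kw_2$ is positive, $s_1\ge s_2$ and $ka_1F_1\ge a_2F_2$. Since $k\ga_1w_2'\ge\ga_2w_2'$, there we have
\[
\ga_1W'\le-rW+\big(1-s_2-(r+a_2F_2)w_2-\ga_2w_2'\big)=-rW.
\]
So $l=-\infty$ and $W$ is unbounded, which is impossible.

Lemma \ref{slide} now gives $A(I_1[u])\le A(I_2[u])$. Since $\Gamma_1\ge\Gamma_2$, equality holds for all $u$. The function $A(I[u])$ determines $\Gamma$ and $h[u]$, hence $F$ up to translation, and then $s$ and $w$.
\end{proof}

\subsection{Analysis of the coupled system}

\begin{thm}\label{main}
Let (A1)--(A3) hold. There is a traveling wave solution $(F_*,s_*)(x-\ga t)$ of \eqref{sys}, depending only on $\al$, $r$ and $\theta$, with
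\[
F_*(0)=\tfrac12,\qquad\lim_{x\to\infty}e^{x/\theta}F_*(x)\in(0,\infty),\qquad\ga=\theta\Gamma_*\in(0,\theta\al_1),
\]
that attracts all equilibria in the following sense. Here $\Gamma_*$ is its mean meeting rate, and we let $Y_*>0$ be its output at time $0$.

For every $\e>0$ there is $t_\e$ such that every equilibrium, with any horizon $T\le\infty$ and medians $X(t)$, satisfies for $t_\e\le t\le T-t_\e$
\begin{gather*}
\sup_x|F(t,X(t)+x)-F_*(x)|+\sup_x|s(t,X(t)+x)-s_*(x)|\le\e,\\
|\Gamma(t)-\Gamma_*|+|X(t+1)-X(t)-\ga|+|e^{-X(t)}Y(t)-Y_*|\le\e.
\end{gather*}
In particular, $t^{-1}\log Y(t)\to\ga$ for every equilibrium with infinite horizon.
\end{thm}
\begin{proof}
By Lemmas \ref{exist} and \ref{compact} an eternal solution exists. By Theorem \ref{liouville} and Lemma \ref{unique} there is exactly one with $F(0,0)=1/2$, and it is a traveling wave. Its tail has the stated form because $0\le\lambda-h=\lambda\Omega/\Gamma\le CF$.

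If the claim failed, we could find equilibria and times as in Lemma \ref{compact} along which one of the five errors stays away from zero. A subsequence converges locally uniformly to the wave, and $\Gamma_n(0)\to\Gamma_*$. The functions $F_n(0,\cdot)$ and $s_n(0,\cdot)$ are monotone with values in $[0,1]$, and their limits go from $1$ to $0$. So they converge uniformly. The medians at time $1$ converge to $\ga$, since $F_*$ is strictly decreasing. The outputs converge by the tail bound in Lemma \ref{bounds}. This is a contradiction.
\end{proof}

\begin{rem}
For $T=\infty$, fixed $x$ and large $t$, Lemma \ref{bounds} shows that $B(t,x)$ is comparable to $e^{X(t)}$. Since $\al_1B\le H\le e^x+\al_1B$, the value \eqref{value} is finite if $r>\ga$ and infinite if $r<\ga$. Likewise the wave is a BGP exactly when $r>\ga$. This includes the range $r>\theta\al_1$ of \cite{BLW2}.
\end{rem}

\section{Knowledge diffusion leads to one critical growth rate}\label{s4}

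We now assume only (A1). As in \cite[Section 4]{BLW2}, knowledge also follows the geometric Brownian motion $dZ=\sqrt{2\nu}\,Z\,dW$. For a growth rate $\ga$ we put
\[
\sg=\sqrt\nu,\qquad x=(\log z-\ga t)/\sg,\qquad c=\ga/\sg+\sg,\qquad d=r-\ga.
\]
A BGP is then a pair $F,v\in C^2(\R)$, with $V=e^{\ga t}v(x)$, that solves
\begin{equation}\label{bgp}
F''+cF'+MF=0,\qquad\cL v:=dv+cv'-v''=H(e^{\sg x},B).
\end{equation}
Here $p=v'$, $B=\int_x^\infty pF\,dy$ and $I=e^{-\sg x}B$, while $f,s,a,M,\Gamma$ are defined as before. We require that $F$ is nonincreasing from $1$ to $0$, $e^{\sg x}F\in L^1$, $v\ge0$ and $0\le p\le Ce^{\sg x}$. Translates are identified. This contains the class studied in \cite{PR}, whose diffusivity, discount rate and speed are our $\nu$, $r+\nu$ and $\ga+\nu$.

A BGP is \emph{critical} if $c=2\sqrt\Gamma$, that is, if $\ga+\nu=2\sqrt{\nu\Gamma}$. This is the law conjectured in \cite{ABLLM}, with the It\^o drift of $\log Z$ included. Let $\bar\ga=2\sqrt{\nu\al_1}-\nu$. Porretta and Rossi \cite{PR} showed that $\nu<\ga<\min\{r,\al_1\}$ is necessary. For $\nu<\al_1$ they constructed a critical BGP when $r\ge\bar\ga$, and BGP with any rate $\ga\in[\bar\ga,\min\{r,\al_1\})$.

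\subsection{Properties of BGP solutions}
Let $\mathcal A$ be the set of nondecreasing functions $a[\cdot]:(0,1)\to[0,\al_1]$, a compact convex subset of $L^1$. For $a\in\mathcal A$ put $\Omega[u]=\int_0^ua$ and $\Gamma=\Omega[1]$. Apart from its last sentence, the next lemma is the classical phase plane analysis of \cite{KPP}.

\begin{lem}\label{kpp}
Let $a\in\mathcal A$ with $\Gamma>0$. The equation $F''+cF'+(\Gamma-\Omega[F])F=0$ has a solution going from $1$ to $0$ with $f>0$ if and only if $c\ge2\sqrt\Gamma$. It is unique up to translation. The function $h[u]$ is nonincreasing, and $h[0+]=\mu$ is the smaller root of $\Pi(h)=h^2-ch+\Gamma$. It depends continuously on $(a,c)$, locally uniformly in $u$. If $c_1\ge c_2$, $\mu_1\ge\mu_2$, $k>1$ and $\Omega_1[u]\le\Omega_2[ku]$ on $(0,1/k)$, then $h_1[u]\ge h_2[ku]$ there.
\end{lem}
\begin{proof}
For a solution, $e^{cx}f$ is nondecreasing and $f$ is integrable. So $c>0$ and $f(-\infty)=0$. With $\tau=-\log u$ and $E=h^2/2$ the equation becomes
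\[
E'(\tau)=\Pi(\sqrt{2E})-\Omega[e^{-\tau}],\qquad E(0)=0.
\]
The right-hand side minus $2E$ is nonincreasing in $E$. This gives forward uniqueness, continuous dependence and a comparison principle. The solution is positive for $\tau>0$. It is nondecreasing, because the right-hand side is nondecreasing in $\tau$.

If $c<2\sqrt\Gamma$, then $E$ grows exponentially and $x=\int d\tau/h$ stays bounded above, which is impossible. Otherwise $\mu^2/2$ is a supersolution and $h\to\mu$. Since $h=O(\tau)$ near $0$, the variable $x$ then ranges over $\R$.

In the last claim, $\Pi_1-\Pi_2$ is affine, nonincreasing and nonnegative at $\mu_2$. So $\Pi_1\ge\Pi_2$ on $[0,\mu_2]$. Hence $E_2(\tau-\log k)$ is a subsolution of the first equation, and it vanishes at $\tau=\log k$.
\end{proof}

Differentiating the HJB equation in \eqref{bgp} shows that $w=e^{-\sg x}p/\sg$ solves
\[
-w''+(c-2\sg)w'+(r+aF)w=1-s.
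\]
With $\Xi_t=x-(c-2\sg)t+\sqrt2\,W_t$, the unique bounded solution is
\begin{equation}\label{fk}
w(x)=\mathbb E\int_0^\infty(1-s(\Xi_t))\exp\Big(-\int_0^t(r+aF)(\Xi_\tau)\,d\tau\Big)dt.
\end{equation}
It has bounded first and second derivatives. It is nondecreasing if $a$ and $s$ are nonincreasing in $x$.

\begin{lem}\label{nec}
Every BGP is a profile, with $b=\sg/(r(\mu-\sg))$. It satisfies $\mu>\sg$, $p'\ge\sg p$ and $\nu<\ga<\min\{r,\al_1\}$.
\end{lem}
\begin{proof}
Since $F\ge0$ solves a linear equation, $F>0$. The pair $(f,M)$ solves $f'=FM-cf$, $M'=af$. At a zero of $f\ge0$ both components would vanish, so $f>0$. If $B$ vanished somewhere, $v$ would be constant from there on, contradicting $H\ge e^{\sg x}$. So $I$ decreases from $\infty$ to $0$, and Lemma \ref{kpp} applies with $0<\Gamma<\al_1$.

As $h\le\mu$ and $e^{\sg x}F\in L^1$, we have $\sg<\mu\le c/2$. This gives $\ga>\nu$ and $\ga=\sg(c-\sg)<\mu(c-\mu)=\Gamma$. By \eqref{fk}, $w$ is nondecreasing with limit $1/r$, which gives $p'\ge\sg p$ and the value of $b$. Finally, $v''\to dv(-\infty)-\al_1B(-\infty)$ as $x\to-\infty$, and this limit must vanish. Hence $d>0$.
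\end{proof}

In terms of $z$ the tail decays like $z^{-1/\theta+o(1)}$, where $\theta=\sg/\mu$ is the tail index.

\subsection{Comparison of BGP solutions}

\begin{thm}\label{rigid}
Consider two BGP for the same $\al$, with $\nu_1\le\nu_2$, $r_1\ge r_2$, $c_1\ge c_2$ and $\mu_1\ge\mu_2$. Then their parameters are equal and they coincide.
\end{thm}
\begin{proof}
We have $b_1\le b_2$ and verify the hypothesis of Lemma \ref{slide}. Let $\Omega_1[u]\le\Omega_2[ku]$, so that $h_1[u]\ge h_2[ku]$ by Lemma \ref{kpp}. Suppose that $I_1[u]>I_2[ku]$ somewhere, and translate as in Lemma \ref{cross}. The function $\varphi=kv_2-v_1$ satisfies $\varphi'<0$ on $(l,0]$ and
\begin{equation}\label{phi}
\cL_1\varphi=H(e^{\sg_2x},B_2)-H(e^{\sg_1x},B_1)+\Sigma,\qquad\Sigma:=(k-1)\cL_1v_2+(\cL_1-\cL_2)v_2.
\end{equation}
Write $Ng(x)=\int_x^\infty g'F_1\,dy=\int_x^\infty(g(y)-g(x))f_1\,dy$. All integrals below converge because $\mu_1>\sg_2$.

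\subsubsection*{The source term}
Since $p_2'\ge\sg_2p_2$ and $c_1>2\sg_2$,
\[
\big((\cL_1-\cL_2)v_2\big)'\ge\big[r_1-r_2+(\sg_2-\sg_1)(c_1-\sg_1-\sg_2)\big]p_2\ge0.
\]
An integration by parts and $h_1\le c_1/2$ give
\[
N\cL_1v_2=p_2'F_1+\int_x^\infty\big(d_1p_2+(c_1-h_1)p_2'\big)F_1\,dy\ge0.
\]
So $N\Sigma\ge0$. The average $\bar\Sigma(x)=F_1^{-1}\int_x^\infty\Sigma f_1\,dy$ therefore satisfies $\bar\Sigma\ge\Sigma$ and $\bar\Sigma'=h_1(\bar\Sigma-\Sigma)\ge0$. Thus $\Sigma\le\bar\Sigma(0)$ on $(-\infty,0]$.

\subsubsection*{The right half-line}
For $x\ge0$, Lemma \ref{cross}(a) gives $B_2-B_1\ge N\varphi$. Since $H$ is convex and nondecreasing in $z$, \eqref{phi} implies $\cL_1\varphi-a_1N\varphi\ge\Sigma$ there. Moreover
\[
\int_x^\infty(\cL_1\varphi-a_1N\varphi)f_1\,dy=(d_1+M_1)N\varphi+d_1\varphi F_1+\varphi'f_1.
\]
Indeed, both sides vanish at infinity, and their derivatives agree because $f_1'=F_1M_1-c_1f_1$. At $x=0$ we have $\varphi'<0$ and $N\varphi\le B_2-B_1<0$. It follows that $\e:=d_1\varphi(0)-\bar\Sigma(0)>0$.

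\subsubsection*{The left half-line}
On $(l,0]$ we have $B_2<B_1$, $e^{\sg_2x}\le e^{\sg_1x}$ and $\varphi\ge\varphi(0)$. So \eqref{phi} gives $\cL_1\varphi\le\bar\Sigma(0)\le d_1\varphi-\e$, that is, $\varphi''-c_1\varphi'\ge\e$. Integrating, we find
\[
\varphi'(x)\le\varphi'(0)e^{c_1x}-\e(1-e^{c_1x})/c_1\le-\min\{|\varphi'(0)|,\e/c_1\}.
\]
Hence $l=-\infty$. This contradicts $\varphi'(-\infty)=0$.

\subsubsection*{Equality}
Lemma \ref{slide} now gives $a_1[u]\le a_2[u]$, so $\Gamma_1\le\Gamma_2$. On the other hand,
\[
\Gamma_1=\mu_1(c_1-\mu_1)\ge\mu_2(c_1-\mu_2)\ge\Gamma_2.
\]
Hence $c_1=c_2$, $\mu_1=\mu_2$ and $a_1[\cdot]=a_2[\cdot]$. Then $I_1[u]=I_2[u]$ for small $u$, so $b_1=b_2$. This forces $r_1=r_2$ and $\nu_1=\nu_2$. By Lemma \ref{kpp}, \eqref{fk} and \eqref{bgp}, the functions $F$, $w$ and $v$ agree.
\end{proof}

\subsection{Existence and classification}
Fix $\nu<\al_1$. It is convenient to prescribe $d$ instead of $r$. For $d\ge0$ and $\ga_0\in[\nu,\al_1)$ we define a map $\mathcal T=\mathcal T_{d,\ga_0}:\mathcal A\to\mathcal A$. If $\Gamma\le\ga_0$, let $\mathcal Ta\equiv\al_1$. Otherwise put
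\[
c=\max\{\ga_0/\sg+\sg,\,2\sqrt\Gamma\},\qquad\ga=\sg(c-\sg),\qquad r=d+\ga.
\]
Then $\mu>\sg$. Take $F$ from Lemma \ref{kpp} with $F(0)=1/2$. Define $w$ by \eqref{fk} with $a=a[F]$ and $s=\al^{-1}(a)$, put $p=\sg e^{\sg x}w$, and let $\mathcal Ta=A(I[\cdot])$.

\begin{lem}\label{fixed}
The map $\mathcal T$ is jointly continuous in $(a,d,\ga_0)$ and has a fixed point. Every fixed point satisfies $\ga_0<\Gamma<\al_1$. For $d>0$ it defines a BGP with $r-\ga=d$, which either has $\ga=\ga_0$ or is critical with $\ga>\ga_0$.
\end{lem}
\begin{proof}
Let $(a_n,d_n,\ga_{0,n})\to(a,d,\ga_0)$. Continuity is clear if $\Gamma<\ga_0$. Otherwise $F_n\to F$ by Lemma \ref{kpp}. The monotone functions $a_n[F_n]$ converge at all continuity points of $a[F]$, so $w_n\to w$ pointwise by \eqref{fk}.

If $\Gamma>\ga_0$, there are $u_0>0$ and $\sg'>\sg$ with $h_n[u]\ge\sg'$ for $u\le u_0$ and large $n$. Then $I_n[u]\to I[u]$ by dominated convergence. If $\Gamma=\ga_0$, then $\mu=\sg$, so $e^{\sg x}F$ is nondecreasing. Also $w$ is positive and nondecreasing, because $a\not\equiv\al_1$. Fatou's lemma gives $I_n[u]\to\infty$ along the indices with $\Gamma_n>\ga_{0,n}$. Hence $\mathcal Ta_n\to\al_1$. This proves continuity, and Schauder's theorem gives a fixed point.

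The constant $\al_1$ is not a fixed point, since it yields $w=0$ and $\mathcal Ta=0$. So $\ga_0<\Gamma<\al_1$. For $d>0$ put $v=(H(e^{\sg x},B)-cp+p')/d$. The equation for $w$ gives $v'=p$. Moreover $v(-\infty)=\al_1B(-\infty)/d>0$. Thus $(F,v)$ is a BGP, and the alternative follows from the definition of $c$.
\end{proof}

\begin{thm}\label{class}
Let (A1) hold. If $\nu\ge\al_1$, there is no BGP. If $0<\nu<\al_1$, there is a threshold $r_*\in(\nu,\bar\ga)$ such that a BGP exists if and only if $r>r_*$. In that case:
\begin{itemize}
\item[(a)] There is exactly one critical BGP. Its growth rate $\ga_*$ is strictly decreasing in $r$ and strictly increasing in $\nu$.
\item[(b)] The set of growth rates of BGP is $[\ga_*,\min\{r,\al_1\})$, and each rate belongs to exactly one BGP.
\item[(c)] The tail index $\theta$ is a continuous, strictly increasing function of the growth rate.
\end{itemize}
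\end{thm}
\begin{proof}
The first claim is part of Lemma \ref{nec}. Let $\nu<\al_1$.

\subsubsection*{Critical paths}
By Lemma \ref{fixed} with $\ga_0=\nu$, there is a critical BGP for each $d>0$. Critical paths have $\mu=c/2$. So by Theorem \ref{rigid}, two distinct ones satisfy $(r_1-r_2)(\ga_1-\ga_2)<0$. It follows that the critical BGP with given $d$ is unique. Its rate $g(d)$ is strictly decreasing, while $d+g(d)$ is strictly increasing. In particular $g$ is Lipschitz, and $d\mapsto d+g(d)$ maps $(0,\infty)$ bijectively onto $(r_*,\infty)$, where $r_*=g(0+)$. So there is exactly one critical BGP for each $r>r_*$, and $\ga_*$ is strictly decreasing in $r$.

As $d\to0$, a subsequence of the fixed points converges to a fixed point of $\mathcal T_{0,\nu}$. It has $\nu<\Gamma<\al_1$. Hence $r_*=2\sqrt{\nu\Gamma}-\nu\in(\nu,\bar\ga)$.

For $\nu_1<\nu_2$ and equal $r$, Theorem \ref{rigid} forces $\mu_1<\mu_2$ for the critical paths. The rate $\ga_*=2\sg\mu-\sg^2$ increases in $\mu$, and in $\sg$ for $\sg<\mu$. This completes (a).

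\subsubsection*{All growth rates}
Take any BGP and let $d=r-\ga$. If $g(d)>\ga$, the critical BGP with the same $d$ has larger $r$, $c$ and $\mu$. This contradicts Theorem \ref{rigid}, so $\ga\ge g(d)$. Conversely, let $\ga<\min\{r,\al_1\}$ and $\ga\ge g(d)$ with $d=r-\ga$. Lemma \ref{fixed} with $\ga_0=\ga$ yields a BGP with rate $\ga$, because the other alternative would mean $g(d)>\ga$.

The condition $\ga\ge g(d)$ reads $r\ge d+g(d)$. It is equivalent to $r>r_*$ and $d\le r-\ga_*$. This gives the threshold and the interval in (b).

For fixed $r$, Theorem \ref{rigid} shows that distinct BGP satisfy $(c_1-c_2)(\mu_1-\mu_2)<0$. This proves uniqueness in (b) and monotonicity in (c). Finally, the BGP with rate $\ga$ is a fixed point of $\mathcal T_{r-\ga,\ga}$. By Lemma \ref{fixed}, compactness of $\mathcal A$ and uniqueness, $\Gamma$ is continuous in $\ga$, and hence so is $\theta$.
\end{proof}

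The monotonicity in $\nu$ was observed numerically in \cite{BLW2}.

\section{Conclusion}
For learning functions with $\al^2$ concave, the long run of the Lucas--Moll economy depends on the initial distribution only through its tail index, whichever equilibrium the agents coordinate on. With diffusion the BGP form a single ordered family, whose slowest member is the unique critical path.

Several questions are not settled here. We obtain no rate of convergence, and we do not show that the time-dependent equilibrium is unique. We do not know whether (A3) can be removed; it enters only through a bound on $\beta$ and the inequality $\bar\beta\kappa<1$ in \eqref{gain}. With diffusion, Theorem \ref{class} identifies the natural limit for compactly supported initial data, but we do not prove convergence to it. It also says nothing about waves with $\ga\ge r$, which have no finite value function.

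\end{document}
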